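\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calC}{\mathcal C}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Norms of squares in arithmetic progression]{Norms of squares in
arithmetic progression over cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Siksek showed that five squares in a cubic number field cannot
form a non-constant arithmetic progression. Their proof depends on machine
computations in the Jacobian of a curve of genus $3$. We give a short
elementary proof, which can be checked entirely by hand.
\end{abstract}

\maketitle

\section{Introduction}
The squares $1$, $25$, $49$ are in arithmetic progression, but by a theorem
stated by Fermat and proved by Euler, four rational squares never are.
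(Progressions in this note are understood to be non-constant.)
Xarles~\cite{Xar} proved that over a number field the length of a progression
of squares is bounded in terms of the degree, and that in degree $2$ the
greatest length is five. Degree $3$ was settled by Bremner and
Siksek~\cite{BS}.

\begin{theorem}[Bremner--Siksek]\label{thm:cubic}
Five squares in a cubic number field never form an arithmetic progression.
\end{theorem}

Their proof, which is the only one we know of, passes to the genus $3$ curve
$y^2=x^8+14x^4+1$. They show with the help of {\tt MAGMA} that its Jacobian
has $128$ rational points, compute a Riemann--Roch space for each, and test
the $16$ cubic points that result. We work instead with the norms of the five
square roots. Linear algebra and two known facts about four rational squares
give three linear relations between these norms, up to signs. The relations
leave a single candidate, which fails modulo $5$.

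The idea of passing from an algebraic point to a rational point on an elliptic
curve of rank $0$ is an old one. Mordell~\cite{Mor} used it for $x^4+y^4=1$
over quadratic and cubic fields. It was applied to progressions of squares by
Xarles~\cite{Xar} over quadratic fields, and by Gonz\'alez-Jim\'enez and
Tho~\cite{GJT} over certain quartic fields. The relation between norms that we
draw from it is a form of a classical identity for elliptic functions, found
in Cayley~\cite{Cay}; see the closing remark.

\section{Some Algebra and Arithmetic}

Let $K$ be a cubic number field. For $x\in K$, let $T(x)$, $S(x)$, $N(x)$ be
the elementary symmetric functions of degrees $1$, $2$, $3$ in the conjugates
of $x$. Thus $T$ is the trace, $N$ is the norm, and $S$ is a quadratic form on
the $\Q$-vector space $K$, with $S(x)=N(x)T(1/x)$ for $x\neq 0$. We need the
familiar root-squaring formulae
\begin{equation}\label{eqn:square}
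T(x^2)=T(x)^2-2S(x), \qquad S(x^2)=S(x)^2-2T(x)N(x).
\end{equation}

Call a set $I$ of four integers \emph{rigid} if there are no $u,v\in\Q$ with
$v\ne0$ such that $u+iv$ is a rational square for every $i\in I$. The main
step of the proof works for any such set.

\begin{theorem}\label{thm:norms}
Let $I$ be rigid, and suppose that $x_i^2=u+iv$ for $i\in I$, where
$x_i,u,v\in K$ and $v\neq 0$. Then $u/v\notin\Q$, and there is a polynomial
$g\in\Q[X]$ of degree at most $2$ such that $N(x_i)^2=g(i)^2$ for all
$i\in I$.
\end{theorem}

\begin{proof}
Choose $j\in I$ with $x_j\neq0$. If $u/v$ were rational, then so would be each
\[
(x_i/x_j)^2=\frac{u/v+i}{u/v+j}.
\]
As $K$ has no quadratic subfield, each $x_i/x_j$ would be rational, contrary
to rigidity. Hence $u/v\notin\Q$. It follows that no $x_i$ is zero, and that
$x_i/x_j\notin\Q$ whenever $i\ne j$.

Call a function on $I$ \emph{linear} or \emph{quadratic} if it is given by a
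rational polynomial of degree at most $1$ or at most $2$, respectively. To ask
that $i\mapsto N(x_i)T(\mu/x_i)$ be linear is to impose two homogeneous
$\Q$-linear conditions on $\mu\in K$. Since $K$ has dimension $3$, there is a
solution $\mu\neq0$. Put $y_i=x_i/\mu$. Then
\[
S(y_i)=N(x_i)T(\mu/x_i)/N(\mu)
\]
is linear. Also $y_i^2=(u+iv)/\mu^2$, so $T(y_i^2)$ is linear and $S(y_i^2)$
is quadratic. By \eqref{eqn:square},
\[
T(y_i)^2 \text{ is linear}, \qquad T(y_i)N(y_i) \text{ is quadratic}.
\]
Rigidity now forces $T(y_i)=\pm s$ for some fixed $s\in\Q$. If $s\neq0$, we
take for $g$ the quadratic function $N(\mu)T(y_i)N(y_i)/s=\pm N(x_i)$.

It remains to exclude $s=0$. In that case the $y_i$ all lie in the plane
$\ker T$. No two of them are proportional over $\Q$, so for distinct
$i,j,k\in I$ we have $y_k=py_i+qy_j$ with $p,q\in\Q^*$. We also have
$y_k^2=p'y_i^2+q'y_j^2$ with $p',q'\in\Q$, by linear interpolation. Thus
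$y_i/y_j$, which has degree $3$ over $\Q$, is a root of the non-zero
polynomial $(p^2-p')X^2+2pqX+(q^2-q')$. This is impossible.
\end{proof}

We shall apply Theorem~\ref{thm:norms} to three sets. The rigidity of the
first two is Euler's theorem, and that of the third is also known (see
\cite{Xar} or \cite[Section 3]{GJX}). For completeness we include the standard
descent, which handles all three at once.

\begin{lemma}\label{lem:rigid}
The following sets are rigid:
\[
\{-2,-1,0,1\},\qquad \{-1,0,1,2\},\qquad \{-2,-1,1,2\}.
\]
\end{lemma}

\begin{proof}
An affine change of index does not affect rigidity, so we may take
$I=\{\pm1,\pm m\}$ with $m=2$ or $3$. Eliminating $u,v$ from the equations
$x_i^2=u+iv$ gives an intersection of two quadrics $\calC\subset\mathbb P^3$.
This is an elliptic curve, and it has good reduction at $5$ because the
elements of $I$ are distinct modulo $5$. Its points with $v=0$ are the eight
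points $(1:\pm1:\pm1:\pm1)$. It has no others over $\F_5$, since $\F_5$
contains only three squares. Rational torsion injects into $\calC(\F_5)$
\cite[VII.3]{Sil}, so it is enough to show that $\calC$ has rank $0$. The map
$(x,y)=(u^2/v^2,\,uv^{-3}\prod x_i)$ shows that $\calC$ is isogenous to
\[
y^2=x(x-1)(x-m^2).
\]

For integers $A,B$, the rank $\rho$ of an elliptic curve $y^2=x(x^2+Ax+B)$
satisfies
\[
2^{\rho+2}=\nu(A,B)\,\nu(-2A,A^2-4B),
\]
where $\nu(A,B)$ counts the square-free divisors $\delta$ of $B$, of either
sign, such that $\delta p^4+Ap^2q^2+(B/\delta)q^4$ is a square for some
coprime integers $p,q$ \cite[III.6]{ST}. Here $A=-m^2-1$ and $B=m^2$. Since
$A^2-4B$ is $9$ or $64$, the second factor is at most $4$. In the first
factor, $\delta<0$ makes the quartic negative, while $\delta=m$ gives
\[
2p^4-5p^2q^2+2q^4 \qquad\text{or}\qquad 3p^4-10p^2q^2+3q^4.
\]
For coprime $p,q$, each of these is either congruent to $2$ modulo $3$ or
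divisible by $3$ exactly once, and so is not a square. Hence the first factor
is $1$, and $\rho=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}

Suppose that $x_i^2=u+iv$ for $-2\le i\le 2$, where $x_i,u,v\in K$ and
$v\neq0$. We apply Theorem~\ref{thm:norms} to the sets of
Lemma~\ref{lem:rigid}. First, $\theta=-u/v$ generates $K$, so
\[
F(X)=N(u+Xv)\in\Q[X]
\]
is an irreducible cubic with root $\theta$. Secondly, as $F(i)=N(x_i)^2$,
there are $g,h,r\in\Q[X]$ of degree at most $2$ whose squares agree with $F$
on the first, second and third set respectively.

We begin with $g$ and $h$. If $\alpha$ and $\beta$ are their coefficients of
$X^2$, then
\[
g^2-F=\alpha^2(X^3-X)(X+2),\quad h^2-F=\beta^2(X^3-X)(X-2),
\]
and $\alpha\beta\ne0$ because $F$ is not a square. Subtracting,
\begin{equation}\label{eqn:gh}
(g-h)(g+h)=(X^3-X)\bigl((\alpha^2-\beta^2)X+2(\alpha^2+\beta^2)\bigr)\neq0.
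\end{equation}
Changing the sign of $h$ if necessary, we may assume that $g-h$ vanishes at
two of $-1,0,1$. Let $k$ be the remaining one, so that
\[
g-h=(\alpha-\beta)\,\frac{X^3-X}{X-k},\qquad \alpha\neq\beta.
\]
Reversing the progression replaces $g(X),h(X),k$ by $h(-X),g(-X),-k$, so we
may assume that $k=0$ or $1$. Now multiply $g,h,r$ by $2/(\alpha-\beta)$, and
$F$ by the square of this number. Then $\alpha=t+1$ and $\beta=t-1$ for some
rational $t\neq\pm1$, and \eqref{eqn:gh} gives
\[
g,\,h=(X-k)(tX+t^2+1)\pm\frac{X^3-X}{X-k},
\]
with the upper sign for $g$. Evaluating $g$ at $-2,-1,0,1$ and $h$ at $2$, we
find that $F(-2),\dots,F(2)$ are the squares of the following numbers
$a,\dots,e$.
\[
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c|c}
k & a & b & c & d & e\\ \hline
0 & 2t^2-4t-1 & t^2-t+1 & 1 & t^2+t+1 & 2t^2+4t-1\\
1 & 3t^2-6t+1 & 2t^2-2t+2 & t^2+1 & 2 & t^2+2t-5
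\end{array}
\]

We turn to $r$. Like every polynomial of degree at most $2$, it satisfies
\[
r(-2)-2r(-1)+2r(1)-r(2)=0.
\]
Hence one of the eight numbers $\frac12(a\pm e)\pm b\pm d$ is zero. They are
listed below, each entry being the sum of its row and column labels.
\[
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{4pt}
\begin{array}{r|c|c|c|c}
 & \multicolumn{2}{c|}{k=0} & \multicolumn{2}{c}{k=1}\\
 & (a+e)/2 & (a-e)/2 & (a+e)/2 & (a-e)/2\\ \hline
b+d  & 4t^2+1    & 2(t-1)^2  & 4t^2-4t+2 & 3t^2-6t+7\\
-b-d & -3        & -2(t+1)^2 & -6        & -(t+1)^2\\
b-d  & 2t^2-2t-1 & -6t       & 4t^2-4t-2 & 3(t-1)^2\\
-b+d & 2t^2+2t-1 & -2t       & -2        & (1-t)(t+3)
\end{array}
\]
The unfactored quadratics have discriminant $-16$, $12$ or $\pm48$, and so
have no rational roots. Since $t\ne\pm1$, we are left with $(k,t)=(0,0)$ or
$(1,-3)$.

In the first case the cubic $F$ takes the value $1$ five times, which is
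absurd. In the second, $F/4$ takes the values $23^2,13^2,5^2,1,1$ at
$-2,\dots,2$, so that
\[
F/4=-16X^3+60X^2-68X+25\equiv -X(X^2-2)\pmod 5.
\]
By Hensel's lemma $F$ has a root in $5\Z_5$. As $F$ is irreducible, sending
$\theta$ to this root embeds $K$ in $\Q_5$. But then
\[
\left(\frac{x_2}{x_1}\right)^2=\frac{2-\theta}{1-\theta}\equiv2\pmod5,
\]
whereas $2$ is not a square modulo $5$. This proves
Theorem~\ref{thm:cubic}.\qed

\bigskip

\noindent\textbf{Remark.}
The proof of Theorem~\ref{thm:norms} has a geometric meaning. The point
$(x_i)_{i\in I}$ lies on a quartic curve of genus $1$ in $\mathbb P^3$, and
the plane through its three conjugates meets the curve again in the rational
point $(T(y_i))_{i\in I}$. The statement that $T(y_i)N(y_i)$ is quadratic is
therefore a linear relation between the products of corresponding coordinates
of four coplanar points of the curve. In Jacobi's notation, it is the relation
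in~\cite{Cay} between $1$, $\prod\operatorname{sn}z_j$,
$\prod\operatorname{cn}z_j$ and $\prod\operatorname{dn}z_j$ when
$z_1+z_2+z_3+z_4=0$.

The last candidate above also appears in~\cite{BS}. The example given there is
a progression of five squares in the sextic field $\Q(\phi)$, where
$\phi^6-2\phi^4-2\phi^2-1=0$. Its terms lie in the cubic field $\Q(\phi^2)$,
and their norms from that field are $1,1,5^2,13^2,23^2$.

\end{document}
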